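\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lead}{\mathrm{top}}
\newcommand{\fku}{\mathfrak{u}}
\newcommand{\fkk}{\mathfrak{k}}
\newcommand{\spanning}{\textnormal{-span}}
\newcommand{\uscf}{\mathrm{cf}^{\mathrm{un}}_{\mathrm{supp}}}
\newcommand{\ucf}{\mathrm{cf}^{\mathrm{un}}_{\mathrm{char}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Graded flags and the $\GL_n$\\ generalized Gelfand--Graev characters}
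\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of Andrews and Thiem says that the unipotent characters of
$\GL_n(\FF_q)$ occur in the generalized Gelfand--Graev characters with
multiplicities given by Kostka--Foulkes polynomials.  This paper gives a short
counting proof, valid for all $n$ and $q$.  The inner product of a generalized
Gelfand--Graev character with a flag permutation character is the number of
graded flags lowered by a nilpotent matrix, and choosing the first subspace of
such a flag reproduces the Hall--Littlewood Pieri rule.  Neither the
characteristic map nor the Green polynomials are needed.
\end{abstract}

\section{Introduction}

Kawanaka \cite{Kawanaka} attached to each nilpotent orbit of a finite group of
Lie type a generalized Gelfand--Graev (GGG) character, induced from a linear
character of a unipotent subgroup.  For $\GL_n(\FF_q)$, both the GGG characters
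$\Gamma_\lambda$ and the unipotent characters $\chi^\mu$ are indexed by the
partitions of $n$, and Andrews--Thiem \cite[Theorem 5.4]{AT} proved that
\begin{equation}\label{MainFormula}
\langle \Gamma_\lambda,\chi^\mu\rangle=K_{\mu\lambda}(q),
\end{equation}
where $K_{\mu\lambda}(q)$ is a Kostka--Foulkes polynomial.

Each side of (\ref{MainFormula}) has an elementary definition, but the existing
routes between them pass through a good deal of theory.
\begin{description}
\item[(Values)] Kawanaka \cite{Kawanaka} expresses the values of
$\Gamma_\lambda$ in terms of Green polynomials.  Multiplicities can then be
extracted using Green's character table \cite{Green}.
\item[(Triangularity)] Andrews--Thiem characterize $\Gamma_\lambda$ by two
triangularity conditions, one on its support and one on its constituents.  They
move these conditions to symmetric functions with the characteristic map, and
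solve them using the orthogonality relations for Green polynomials.
\item[(Hopf algebras)] Gagnon \cite{Gagnon} uses Hopf algebras of class
functions to show that the unipotent parts of a larger family of induced
characters are vertical strip LLT polynomials.  To reach (\ref{MainFormula})
from there, one must locate $\Gamma_\lambda$ in this family and appeal to the
relationship between LLT and Hall--Littlewood polynomials \cite{LLT}.
\end{description}

The idea of this paper is that $\Gamma_\lambda$ comes from a graded vector space
with an endomorphism $f$ of degree one, and that its unipotent multiplicities
can be counted directly in that space.  The proof consists of three lemmas.  In
Section \ref{SectionPyramids} we show that the grading may be chosen so that $f$
maps each graded piece onto the next (Lemma \ref{Sliding}).  In Section
\ref{SectionFlags} we show that pairing $\Gamma_\lambda$ with a flag permutation
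character counts the graded flags $F$ with $f(F_k)\subseteq F_{k-1}$ (Lemma
\ref{FlagMultiplicity}).  The first subspace of such a flag is any graded
subspace of $\ker(f)$ of the right dimension, so the choices for it are counted
by products of $q$-binomial coefficients.  These products are exactly the
coefficients in the Hall--Littlewood Pieri rule (Lemma \ref{FlagCount}), and
(\ref{MainFormula}) follows (Theorem \ref{MainTheorem}).  Apart from the Pieri
rule and the standard descriptions of $\chi^\mu$ and $K_{\mu\lambda}(q)$, we use
only linear algebra and Frobenius reciprocity.

Several ingredients have precedents.  Lemma \ref{Sliding} is an instance of the
root exchange technique of Ginzburg--Rallis--Soudry \cite{GRS} (see also
\cite{GGS}), and changing a grading one step at a time follows Brundan--Goodwin
\cite{BG}.  The case we need is known from \cite{AT}, where it rests on the
triangularity characterization.  Stabilizers of flags are used in
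\cite[Lemma 3.1]{AT} and by Andrews \cite{Andrews} to show that certain of our
inner products are $0$ or $1$.  Lemma \ref{FlagCount} is a graded counterpart of
a theorem of Karp--Thomas \cite[Theorem 5.8]{KT}, who recursively count all
flags with $f(F_k)\subseteq F_{k-1}$ and obtain the same polynomials at $q^{-1}$,
times a power of $q$.  The contribution here is the observation that the inner
products count precisely the graded flags, which makes the rest of the theory
unnecessary.

\section{Preliminaries}

This section fixes notation and states the classical facts that we use.
Throughout, $q$ is any prime power, $G=\GL_n(\FF_q)$, and $V=\FF_q^n$ has
standard basis $v_1,\ldots,v_n$.  We write $E_{ij}$ for the matrix units,
$\lambda'$ for the conjugate of a partition $\lambda$, and $\qbin{a}{b}$ for the
number of $b$-dimensional subspaces of $\FF_q^a$, which is zero unless
$0\leq b\leq a$.

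\subsection{Symmetric function combinatorics}

For $\nu=(\nu_1,\ldots,\nu_\ell)\vdash n$, the elementary symmetric function
$e_\nu=e_{\nu_1}\cdots e_{\nu_\ell}$ has the Schur expansion
\begin{equation}\label{ElementaryToSchur}
e_\nu=\sum_{\mu\vdash n}K_{\mu'\nu}\,s_\mu,
\end{equation}
where the Kostka numbers $K_{\mu'\nu}$ form an invertible matrix
\cite[I.6]{Macdonald}.

The Hall--Littlewood functions $P_\lambda(x;t)$ form a basis for the symmetric
functions over $\ZZ[t]$.  We set $t=q$ and write $P_\lambda=P_\lambda(x;q)$.
The \emph{Kostka--Foulkes polynomials} are defined by
\begin{equation}\label{KostkaFoulkes}
s_\mu=\sum_{\lambda\vdash n}K_{\mu\lambda}(q)\,P_\lambda,
\end{equation}
and the matrix $K(q)=(K_{\mu\lambda}(q))$ is unitriangular
\cite[III.2, III.6]{Macdonald}.  The one further property of the $P_\lambda$
that we need is the \emph{Pieri rule} \cite[III.3.2]{Macdonald},
\begin{equation}\label{Pieri}
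e_kP_\rho=\sum_{\lambda\vdash |\rho|+k}\ \prod_{c\geq 1}
\qbin{\lambda'_c-\lambda'_{c+1}}{\lambda'_c-\rho'_c}P_\lambda .
\end{equation}

\begin{remark}
The Pieri rule is a polynomial identity, obtained in \cite{Macdonald} by a short
computation from the definition of $P_\lambda$.  The proof in \cite{AT} also
depends on it, since it is used to show that the characteristic map is
multiplicative \cite[III.3.4, IV.4.1]{Macdonald}.
\end{remark}

\subsection{The unipotent characters of $\GL_n(\FF_q)$}

A \emph{flag of type} $\nu=(\nu_1,\ldots,\nu_\ell)$ is a chain of subspaces
$$F=(0=F_0\subset F_1\subset\cdots\subset F_\ell=V)
\qquad\text{with}\qquad \dim(F_k/F_{k-1})=\nu_k.$$
Let $\xi_\nu$ be the permutation character of $G$ on these flags.  The
\emph{unipotent characters}, constructed by Steinberg \cite{Steinberg}, are the
distinct irreducible characters $\chi^\mu$, $\mu\vdash n$, determined by
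\begin{equation}\label{UnipotentCharacters}
\xi_\nu=\sum_{\mu\vdash n}K_{\mu'\nu}\,\chi^\mu\qquad\text{for all $\nu\vdash n$.}
\end{equation}
This is the labeling of \cite{AT,Macdonald}, in which $\chi^{(1^n)}$ is trivial
and $\chi^{(n)}$ is the Steinberg character.

\section{Generalized Gelfand--Graev characters from pyramids}\label{SectionPyramids}

In this section we recall how $\Gamma_\lambda$ is built from a diagram with
nearly centered rows, and show that the left-justified diagram gives the same
character.

\subsection{The construction}

A \emph{pyramid} $T$ of shape $\lambda\vdash n$ (compare \cite{BG}) is an array
of boxes, labeled bijectively by $1,\ldots,n$, such that
\begin{enumerate}
\item[(P1)] row $r$ consists of $\lambda_r$ boxes in consecutive columns, and
the top row begins in column $1$,
\item[(P2)] every box outside the top row has a box directly above it.
\end{enumerate}
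The columns of $T$ give a grading
$$V=V_1\oplus V_2\oplus\cdots,\qquad\text{where}\qquad
V_c=\FF_q\spanning\{v_i\mid \text{$i$ is in column $c$}\},$$
and the rows give an endomorphism $f$ with $f(V_c)\subseteq V_{c+1}$, namely
$$f(v_i)=\begin{cases} v_j & \text{if $j$ is directly to the right of $i$,}\\
0 & \text{if $i$ ends its row.}\end{cases}$$
The endomorphisms that strictly lower degree form the nilpotent algebra
$$\fku_T=\FF_q\spanning\{E_{ij}\mid
\text{the column of $i$ is strictly left of the column of $j$}\},$$
so $U_T=1+\fku_T$ is a unipotent subgroup of $G$.  Choose a nontrivial character
$\vartheta$ of the additive group of $\FF_q$, and let
$$\gamma(1+z)=\vartheta(\tr(fz))\qquad\text{for $z\in\fku_T$}.$$
If $z,z'\in\fku_T$, then $fzz'$ lowers degree and so has trace $0$.  Thus
$\gamma$ is a linear character of $U_T$, and we define
$$\Gamma_T=\Ind_{U_T}^G(\gamma).$$

In \cite[Section 3.1]{AT}, Kawanaka's character is defined from a tableau
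$C_\lambda$ whose top-aligned columns have lengths
$\ldots,\lambda'_4,\lambda'_2,\lambda'_1,\lambda'_3,\lambda'_5,\ldots$ and whose
labels increase from each column to the next.  These lengths are unimodal, so
$C_\lambda$ is a pyramid of shape $\lambda$.  Our $U_{C_\lambda}$ and $\gamma$
are the group $U_{\mathrm{ctr}(\lambda')}$ and the character $\gamma_\lambda$ of
\cite{AT}, so the \emph{generalized Gelfand--Graev character} is by definition
$$\Gamma_\lambda=\Gamma_{C_\lambda}.$$

\begin{example}
The following are pyramids of shape $\lambda=(4,3,1)$.
$$
\begin{tikzpicture}[scale=.45,baseline=.35cm]
\foreach \x/\y/\z in {1/2/1,2/2/3,3/2/6,4/2/8,2/1/2,3/1/4,4/1/7,3/0/5}
{\draw (\x-.5,\y-.5) rectangle (\x+.5,\y+.5); \node at (\x,\y) {$\scriptstyle\z$};}
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=.45,baseline=.35cm]
\foreach \x/\y/\z in {1/2/1,2/2/3,3/2/6,4/2/8,1/1/2,2/1/4,3/1/7,2/0/5}
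{\draw (\x-.5,\y-.5) rectangle (\x+.5,\y+.5); \node at (\x,\y) {$\scriptstyle\z$};}
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=.45,baseline=.35cm]
\foreach \x/\y/\z in {1/2/1,2/2/3,3/2/6,4/2/8,1/1/2,2/1/4,3/1/7,1/0/5}
{\draw (\x-.5,\y-.5) rectangle (\x+.5,\y+.5); \node at (\x,\y) {$\scriptstyle\z$};}
\end{tikzpicture}
$$
The first is $C_\lambda$.  The three groups $U_T$ are different, but on each of
them
$$\gamma(u)=\vartheta(u_{13}+u_{36}+u_{68}+u_{24}+u_{47}).$$
\end{example}

\subsection{Sliding rows to the left}

\begin{lemma}\label{Sliding}
If $T$ is a pyramid of shape $\lambda$, then $\Gamma_T=\Gamma_\lambda$.
\end{lemma}

\begin{proof}
Let $A$ be the set of labels in the rows of $T$ that meet column $1$, and let
$B$ be the set of remaining labels.  Moving the rows of $B$ one step to the left
gives a pyramid $S$ with the same $f$, as in the example above.  Repeating this
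move left-justifies any pyramid, and relabeling the boxes only conjugates
$(U_T,\gamma)$ by a permutation matrix.  It therefore suffices to prove that
$\Gamma_T=\Gamma_S$.

With $\fkk=\fku_T\cap\fku_S$, we have $\fku_T=X\oplus\fkk$ and
$\fku_S=Y\oplus\fkk$, where
\begin{align*}
X&=\FF_q\spanning\{E_{ab}\mid \text{$a\in A$ and $b\in B$ share a column of $S$}\},\\
Y&=\FF_q\spanning\{E_{ba}\mid \text{$a\in A$ and $b\in B$ share a column of $T$}\}.
\end{align*}
In either pyramid, each $b\in B$ lies below exactly one box from each row of
$A$.  Hence $\dim X=\dim Y$ and $|U_T|=|U_S|$.  Since $f$ moves labels one step
along their rows, for $x\in X$ and $y\in Y$ we have
\begin{equation}\label{Commutators}
x^2=xfx=0,\qquad y^2=yfy=0,\qquad [y,f]\in X^t,\qquad [x,f]\in Y^t,
\end{equation}
where $t$ denotes transposition.

The pairing
$$\beta(x,y)=\tr([y,f]x)=-\tr([x,f]y)$$
between $X$ and $Y$ is perfect.  Indeed, if $\beta(X,y)=0$, then $[y,f]=0$ by
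(\ref{Commutators}).  No label of $B$ is in column $1$ of $T$, so $y$ kills the
first basis vector in each row of $A$.  As $y$ commutes with $f$, it kills $v_a$
for every $a\in A$, and so $y=0$.

For $y\in Y$, the matrix $1+y$ preserves the grading of $T$, so it normalizes
$U_T$.  By (\ref{Commutators}), $(1+y)f(1+y)^{-1}=f+[y,f]$ and $\tr([y,f]z)=0$
for $z\in\fkk$.  Therefore
$$\gamma\big((1+y)^{-1}u(1+y)\big)=\vartheta(\beta(x,y))\,\gamma(u)
\qquad\text{for $x\in X$ and $u\in 1+x+\fkk$}.$$
Let $\chi$ be a class function of $G$.  Frobenius reciprocity and the
substitution $u\mapsto(1+y)^{-1}u(1+y)$ give
$$|U_T|\,\langle\Gamma_T,\chi\rangle
=\sum_{u\in U_T}\gamma(u)\overline{\chi(u)}
=\sum_{x\in X}\vartheta(\beta(x,y))\sum_{u\in 1+x+\fkk}\gamma(u)\overline{\chi(u)}.$$
Averaging over $y\in Y$ leaves only the term $x=0$, so
$$|U_T|\,\langle\Gamma_T,\chi\rangle=\sum_{u\in 1+\fkk}\gamma(u)\overline{\chi(u)}.$$
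The same computation, with $(S,Y,X,-\beta)$ in place of $(T,X,Y,\beta)$, shows
that this sum also equals $|U_S|\,\langle\Gamma_S,\chi\rangle$.  Thus
$\Gamma_T=\Gamma_S$.
\end{proof}

\section{Graded flags and symmetric functions}\label{SectionFlags}

This section interprets $\langle\Gamma_\lambda,\xi_\nu\rangle$ as a number of
flags, counts these flags, and deduces the multiplicities.

Let $V=V_1\oplus V_2\oplus\cdots$ be a graded space with an endomorphism $f$
such that $f(V_c)\subseteq V_{c+1}$.  A subspace is \emph{graded} if it is
spanned by homogeneous vectors, and a flag is graded if all its subspaces are.
An \emph{$f$-flag} is a flag $F$ with $f(F_k)\subseteq F_{k-1}$ for all $k\geq1$.

\subsection{From GGG characters to graded flags}

\begin{lemma}\label{FlagMultiplicity}
For any pyramid $T$ and any $\nu\vdash n$,
$$\langle\Gamma_T,\xi_\nu\rangle=\#\{\text{graded $f$-flags of type $\nu$}\}.$$
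\end{lemma}

\begin{proof}
The restriction of $\xi_\nu$ to $U_T$ is a sum of transitive permutation
characters, one for each orbit of flags.  By Frobenius reciprocity,
$\langle\Gamma_T,\xi_\nu\rangle$ is therefore the number of orbits whose
stabilizers lie in $\ker(\gamma)$.  It remains to show that
\begin{enumerate}
\item[(a)] each $U_T$-orbit contains exactly one graded flag,
\item[(b)] the stabilizer in $U_T$ of a graded flag $F$ lies in $\ker(\gamma)$
if and only if $F$ is an $f$-flag.
\end{enumerate}

(a) This is a form of the Bruhat decomposition.  For $v\neq0$, let $\lead(v)$ be
the nonzero homogeneous component of $v$ of largest degree.  For a subspace $W$,
let $\gr(W)$ be the span of the $\lead(w)$ with $0\neq w\in W$.  Its degree $c$
part is the projection of $W\cap(V_1\oplus\cdots\oplus V_c)$ to $V_c$, so
$\dim\gr(W)=\dim W$.  Elements of $U_T$ do not change $\lead(v)$, so the map
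$F\mapsto\gr(F)$ is constant on orbits.  It fixes graded flags, so an orbit
contains at most one of them.

Given any flag $F$, choose a homogeneous basis $b_1,\ldots,b_n$ of $V$ that
contains a basis of each $\gr(F_k)$, and let $k(i)$ be the least $k$ with
$b_i\in\gr(F_k)$.  Pick $w_i\in F_{k(i)}$ with $\lead(w_i)=b_i$.  The linear map
$b_i\mapsto w_i$ lies in $U_T$ and carries $\gr(F)$ to $F$.

(b) Let $F=\gr(F)$, and write matrices in the basis $b_1,\ldots,b_n$.  The
stabilizer of $F$ consists of the matrices $1+z$ with $z$ supported on the
positions $(i,j)$ such that
$$\deg(b_i)<\deg(b_j)\qquad\text{and}\qquad k(i)\leq k(j).$$
Since $\gamma(1+z)=\vartheta(\sum_{i,j}f_{ji}z_{ij})$, the stabilizer lies in
$\ker(\gamma)$ if and only if $f_{ji}=0$ for all such $(i,j)$.  The first
inequality holds automatically when $f_{ji}\neq0$, because $f$ raises degree.
The condition thus says that $f_{ji}\neq0$ implies $k(j)<k(i)$, which means that
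$F$ is an $f$-flag.
\end{proof}

\subsection{Counting graded flags}

Suppose now that $V$ is finite-dimensional over $\FF_q$ and that
$f(V_c)=V_{c+1}$ for all $c\geq1$.  The dimensions of the $V_c$ then weakly
decrease, so $\dim V_c=\lambda'_c$ for a partition $\lambda$.  In this case we
call $(V,f)$ \emph{left-justified of shape $\lambda$}.  A left-justified pyramid
of shape $\lambda$ gives such a pair.

\begin{lemma}\label{FlagCount}
If $(V,f)$ is left-justified of shape $\lambda$ and $\nu\vdash|\lambda|$, then
the number of graded $f$-flags of type $\nu$ is the coefficient of $P_\lambda$
in $e_\nu$.
\end{lemma}

\begin{proof}
We induct on the number of parts of $\nu$.  If there are none, both numbers are
$1$.  Otherwise, a graded $f$-flag of type $\nu$ amounts to a graded subspace
$W=F_1\subseteq\ker(f)$ of dimension $\nu_1$, together with a graded $f$-flag of
type $(\nu_2,\nu_3,\ldots)$ in $V/W$.

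Surjectivity passes to quotients, so $(V/W,f)$ is left-justified of some shape
$\rho\vdash|\lambda|-\nu_1$.  It has a given shape $\rho$ exactly when
$\dim(W\cap V_c)=\lambda'_c-\rho'_c$ for all $c$.  Since $\ker(f)\cap V_c$ has
dimension $\lambda'_c-\lambda'_{c+1}$, the number of such $W$ is
$$\prod_{c\geq1}\qbin{\lambda'_c-\lambda'_{c+1}}{\lambda'_c-\rho'_c},$$
which by (\ref{Pieri}) is the coefficient of $P_\lambda$ in $e_{\nu_1}P_\rho$.
By induction, the number of ways to complete each such $W$ is the coefficient of
$P_\rho$ in $e_{\nu_2}e_{\nu_3}\cdots$.  Summing over $\rho$ gives the result.
\end{proof}

\subsection{The unipotent multiplicities}

\begin{theorem}[{Andrews--Thiem \cite[Theorem 5.4]{AT}}]\label{MainTheorem}
For every prime power $q$ and all $\lambda,\mu\vdash n$,
$$\langle\Gamma_\lambda,\chi^\mu\rangle=K_{\mu\lambda}(q).$$
\end{theorem}

\begin{proof}
By Lemma \ref{Sliding}, $\Gamma_\lambda=\Gamma_T$ for a left-justified pyramid
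$T$.  By Lemmas \ref{FlagMultiplicity} and \ref{FlagCount},
$\langle\Gamma_\lambda,\xi_\nu\rangle$ is then the coefficient of $P_\lambda$ in
$e_\nu$.  Expanding $\xi_\nu$ by (\ref{UnipotentCharacters}), and $e_\nu$ by
(\ref{ElementaryToSchur}) and (\ref{KostkaFoulkes}), we get
$$\sum_{\mu\vdash n}K_{\mu'\nu}\,\langle\Gamma_\lambda,\chi^\mu\rangle
=\sum_{\mu\vdash n}K_{\mu'\nu}\,K_{\mu\lambda}(q)\qquad\text{for all $\nu\vdash n$}.$$
The theorem follows because the matrix $(K_{\mu'\nu})$ is invertible.
\end{proof}

\begin{example}
For $\lambda=(2,1)$, the kernel of $f$ contains exactly two graded lines.  The
quotient by $V_2$ has $q+1$ complete graded $f$-flags, and the quotient by
$\ker(f)\cap V_1$ has one.  The numbers of graded $f$-flags of types $(3)$,
$(2,1)$ and $(1^3)$ are $0$, $1$ and $q+2$.  Since
$$\xi_{(3)}=\chi^{(1^3)},\qquad \xi_{(2,1)}=\chi^{(1^3)}+\chi^{(2,1)},\qquad
\xi_{(1^3)}=\chi^{(1^3)}+2\chi^{(2,1)}+\chi^{(3)},$$
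the unipotent part of $\Gamma_{(2,1)}$ is $\chi^{(2,1)}+q\chi^{(3)}$.
\end{example}

Andrews and Thiem also state their theorem as a change of basis.  Let $\uscf(G)$
be the space of class functions supported on unipotent elements, let $\ucf(G)$
be the span of the $\chi^\mu$, and let $\pi:\uscf(G)\rightarrow\ucf(G)$ be given
by orthogonal projection.  In their notation,
$\pi=\mathrm{ch}^{-1}\circ\pi_Y\circ\mathrm{ch}$ and
$\chi^\mu=\mathrm{ch}^{-1}(s_\mu(Y^{(1)}))$.

\begin{corollary}
The map $\pi$ is invertible, the $\Gamma_\lambda$ form a basis of $\uscf(G)$, and
$$\Gamma_\lambda=\sum_{\mu\vdash n}K_{\mu\lambda}(q)\,\pi^{-1}(\chi^\mu).$$
That is, $K(q)^t$ is the transition matrix from $\{\Gamma_\lambda\}$ to
$\{\pi^{-1}(\chi^\mu)\}$.
\end{corollary}

\begin{proof}
Each $\Gamma_\lambda$ is induced from a unipotent subgroup, so it lies in
$\uscf(G)$.  By Theorem \ref{MainTheorem},
$\pi(\Gamma_\lambda)=\sum_\mu K_{\mu\lambda}(q)\chi^\mu$, and these functions
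form a basis of $\ucf(G)$ because $K(q)$ is unitriangular.  By Jordan canonical
form, the dimension of $\uscf(G)$ is also the number of partitions of $n$, so
$\pi$ is an isomorphism.  Now apply $\pi^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews}
S.~Andrews.
\newblock The irreducible unipotent modules of the finite general linear groups
via tableaux.
\newblock arXiv:1502.06542.

\bibitem{AT}
S.~Andrews and N.~Thiem.
\newblock The combinatorics of $\GL_n$ generalized Gelfand--Graev characters.
\newblock arXiv:1505.00763, 2015.

\bibitem{BG}
J.~Brundan and S.~M. Goodwin.
\newblock Good grading polytopes.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 94:155--180, 2007.

\bibitem{Gagnon}
L.~Gagnon.
\newblock A unipotent realization of the chromatic quasisymmetric function.
\newblock arXiv:2211.06981.

\bibitem{GRS}
D.~Ginzburg, S.~Rallis, and D.~Soudry.
\newblock {\em The descent map from automorphic representations of $\GL(n)$ to
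classical groups}.
\newblock World Scientific, Hackensack, NJ, 2011.

\bibitem{GGS}
R.~Gomez, D.~Gourevitch, and S.~Sahi.
\newblock Generalized and degenerate Whittaker models.
\newblock {\em Compos. Math.}, 153:223--256, 2017.

\bibitem{Green}
J.~A. Green.
\newblock The characters of the finite general linear groups.
\newblock {\em Trans. Amer. Math. Soc.}, 80:402--447, 1955.

\bibitem{KT}
S.~N. Karp and H.~Thomas.
\newblock $q$-Whittaker functions, finite fields, and Jordan forms.
\newblock arXiv:2207.12590.

\bibitem{Kawanaka}
N.~Kawanaka.
\newblock Generalized Gelfand--Graev representations and Ennola duality.
\newblock In {\em Algebraic groups and related topics (Kyoto/Nagoya, 1983)},
volume~6 of {\em Adv. Stud. Pure Math.}, pages 175--206. North-Holland,
Amsterdam, 1985.

\bibitem{LLT}
A.~Lascoux, B.~Leclerc, and J.-Y. Thibon.
\newblock Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras,
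and unipotent varieties.
\newblock {\em J. Math. Phys.}, 38:1041--1068, 1997.

\bibitem{Macdonald}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, New York, second edition, 1995.

\bibitem{Steinberg}
R.~Steinberg.
\newblock A geometric approach to the representations of the full linear group
over a Galois field.
\newblock {\em Trans. Amer. Math. Soc.}, 71:274--282, 1951.

\end{thebibliography}

\end{document}
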